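\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\cl}{\underline{c}}

\title[The optimal mass threshold for multiple normalized solutions]{The optimal mass threshold for multiple normalized solutions of quasi-linear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a quasi-linear Schr\"odinger equation, Jeanjean, Luo and Wang found a minimizer, local or global, and a mountain pass solution for every mass above some $c_0$. They asked whether $c_0$ can be lowered to the mass below which there is no solution at all. We prove that it can, in the whole range of their theorem, and that their restriction on the exponent in dimensions $N\geq5$ is necessary. The main step is to show that a sign-changing solution cannot have the least mass.
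\end{abstract}
\maketitle

\section{Introduction}

We study standing waves $e^{i\omega t}u(x)$, with $u$ real valued, of the equation
$$i\partial_t\psi+\Delta\psi+\psi\Delta(|\psi|^2)+|\psi|^{p-1}\psi=0\quad\mbox{in }\R^+\times\R^N.$$
Throughout, $N\geq1$ and $p\in(1+\frac4N,3+\frac4N)$. The profile $u$ solves
\begin{equation}\label{P}
-\Delta u-u\Delta(u^2)+\omega u=|u|^{p-1}u\quad\mbox{in }\R^N,\tag{$P_\omega$}
\end{equation}
and we look for it in $\X:=\{u\in H^1(\R^N):\nabla(u^2)\in L^2\}$, with the distance $\|u-w\|_{H^1}+\|\nabla(u^2-w^2)\|_2$. Let
$$J(u):=\frac12\int_{\R^N}(1+2u^2)|\nabla u|^2-\frac1{p+1}\int_{\R^N}|u|^{p+1},\qquad S(c):=\{u\in\X:\|u\|_2^2=c\}.$$
As in \cite{JLW}, a critical point of $J$ on $S(c)$ is a weak solution $u\in S(c)$ of \eqref{P} for some $\omega\in\R$. The Lagrange multiplier of \cite{JLW} is $-\omega$. Global minimizers are described by the following result.

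\begin{lem}[\cite{CJS,JL}, see {\cite[Lemma 1.1]{JLW}}]\label{known1}
There is $c(p,N)>0$ such that $\inf_{S(c)}J$ is zero for $c\leq c(p,N)$ and negative for $c>c(p,N)$. It is attained if and only if $c\geq c(p,N)$, and minimizers are critical points.
\end{lem}

Jeanjean, Luo and Wang \cite[Theorem 1.1]{JLW} proved that there is $c_0<c(p,N)$ such that $J$ has a local minimizer on $S(c)$ for $c\in(c_0,c(p,N))$. Under the condition
\begin{equation}\label{H}
N\leq4\qquad\mbox{or}\qquad p\leq\frac{N+2}{N-2},\tag{$H$}
\end{equation}
they also found, for every $c>c_0$, a Schwarz symmetric critical point at a positive mountain pass level. Their $c_0$ comes from a continuity argument at $c(p,N)$. On the other hand, by \cite[Theorem 1.6]{JL},
$$\hat c:=\inf\{c>0:\ J\mbox{ has a critical point on }S(c)\}>0.$$
In \cite[Remark 1.1]{JLW} it is asked whether one can take $c_0=\hat c$, and whether the masses for which the two solutions exist form an interval. The need for \eqref{H} is also left open there.

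Since then, Genoud and Rota Nodari \cite{GR} have described the positive solutions of \eqref{P}. We shall use the following facts.

\begin{lem}[{\cite[Theorem 1.3]{CJS}, \cite[Section 1]{GR}}]\label{known2}
\
\begin{itemize}
\item[(1)] For $\omega>0$, \eqref{P} has a unique positive solution $U_\omega$, up to translations. It is radially decreasing, decays exponentially with its derivatives, and has the least action among non-trivial solutions.
\item[(2)] The map $\omega\mapsto U_\omega\in H^1$ is $C^1$. The mass $\mu(\omega):=\|U_\omega\|_2^2$ and the action $d(\omega):=J(U_\omega)+\frac\omega2\mu(\omega)$ satisfy $d'=\mu/2$.
\item[(3)] The limit $\mu_0:=\mu(0^+)$ is $+\infty$ if \eqref{H} holds. Otherwise $U_\omega\to U_0$ in $H^1$ as $\omega\to0$, where $U_0$ is the unique positive radially decreasing solution of $(P_0)$, and $\mu_0=\|U_0\|_2^2<\infty$.
\end{itemize}
\end{lem}

For $N=1$, points (2) and (3) follow by quadrature, see \eqref{oneD}. We set
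$$c_*:=\inf_{\omega>0}\mu(\omega).$$
Once one checks that $\mu(\omega)\to\infty$ as $\omega\to\infty$, Lemma \ref{known2} gives two positive solutions of each mass $c\in(c_*,\mu_0)$. It does not give their variational nature. Above all, it does not compare $c_*$ with $\hat c$, whose definition involves all solutions, including the sign-changing and non-radial ones.

Among related works, Wu, Liu and Tang \cite{WLT} prove that $\mu$ is analytic. Jeanjean and Lu \cite{JLu} obtain semi-linear analogues of \cite{JLW}, and Jeanjean, Zhang and Zhong \cite{JZZ} treat $p>3+\frac4N$. To our knowledge the question of \cite[Remark 1.1]{JLW} has remained open. Our main result answers it.

\begin{thm}\label{main}
Assume \eqref{H}. Then $\hat c=c_*<c(p,N)$, and the following hold.
\begin{itemize}
\item[i)] $J$ has a critical point on $S(c)$ if and only if $c\geq\hat c$.
\item[ii)] For every $c>\hat c$ there is a critical point $v_c\in S(c)$ which is a local minimizer with $J(v_c)>0$ if $c<c(p,N)$, and a global minimizer if $c\geq c(p,N)$.
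\item[iii)] For every $c>\hat c$ there is a second critical point $u_c\in S(c)$, at a mountain pass level $J(u_c)>\max\{0,J(v_c)\}$.
\item[iv)] There is $c^\sharp>\hat c$ such that no critical point of mass $c<c^\sharp$ changes sign. If $N\leq11$ one can take $c^\sharp=c(p,N)$.
\end{itemize}
Both $u_c$ and $v_c$ are positive and Schwarz symmetric, with frequencies $\omega>0$.
\end{thm}

The next theorem shows that \eqref{H} cannot be removed, and what remains true without it.

\begin{thm}\label{second}
Assume that $N\geq5$ and $p>\frac{N+2}{N-2}$. Then $c_*<c(p,N)$, and the following hold.
\begin{itemize}
\item[i)] A solution $v_c$ as in Theorem \ref{main} exists for all $c>c_*$, and a solution $u_c$ as in Theorem \ref{main} exists whenever $c_*<c<\mu_0$.
\item[ii)] For large $c$, every non-negative critical point on $S(c)$ has negative energy. In particular $u_c$ does not exist.
\item[iii)] There is an absolute constant $\Lambda>0$ with the following property. If
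$$N=5,\qquad\mbox{or}\quad p\geq3,\qquad\mbox{or}\quad N(p-1)(3-p)\geq\Lambda,$$
then $J$ has a critical point on $S(c)$ if and only if $c\geq c_*$. In the last case
$$\hat c=\|U_0\|_2^2\qquad\mbox{and}\qquad\frac{c(p,N)}{\hat c}=e+O\Big(\frac1{N(p-1)(3-p)}\Big).$$
\end{itemize}
\end{thm}

\begin{remark}
We have not proved that $\hat c=c_*$ when $N\geq6$, $\frac{N+2}{N-2}<p<3$ and $N(p-1)(3-p)<\Lambda$, a range which lies outside \eqref{H}. We do not determine the exact number of solutions, and we do not consider complex valued profiles.
\end{remark}

Let us describe the proofs. To construct $u_c$ and $v_c$ we compare $J$ on $S(c)$, from above and from below, with the function of one variable $d(\omega)-c\omega/2$. This requires no deformation argument, so the lack of differentiability of $J$ plays no role. The use of this function is borrowed from semi-linear problems \cite{HT,DST,DDGS}, and dilations of ground states are used in \cite{JT} and \cite[Section 5]{JLW}.

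The main difficulty is the equality $\hat c=c_*$. The Pohozaev identity gives a lower bound $\cl$ for the mass of any solution, which is an explicit multiple of $c(p,N)$. In low dimensions, or if $p\geq3$, a simple estimate on $u^+$ and $u^-$ then suffices. In the remaining part of \eqref{H} we prove two inequalities. The first says that sign-changing solutions have mass at least $2\cl$. It recalls the classical doubling of the energy (see \cite{Wet}), but $u^+$ and $u^-$ need not satisfy the Pohozaev identity separately, and we have to balance their defects. The second is $c_*<2\cl$. For $N\geq12$ we obtain it by minimizing a quotient of Weinstein type \cite{We}, and by a reverse H\"older inequality proved by counting intersections, in the spirit of Chiti \cite{Ch}.

\subsection{Notations}
We write $c_1:=c(p,N)$, $u^\pm:=\max\{\pm u,0\}$, $2^*:=\frac{2N}{N-2}$ and
$$\delta:=\frac2N,\qquad q:=\frac{p-1}2,\qquad\vartheta:=q-\delta\in(0,1).$$
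For $N\geq3$, the conditions $p\leq\frac{N+2}{N-2}$, $q\leq q_N:=\frac2{N-2}$ and $\vartheta\leq\delta q$ are equivalent. For $w\in\X$ we set
$$A=\frac12\int|\nabla w|^2,\quad B=\int w^2|\nabla w|^2,\quad G=\frac1{p+1}\int|w|^{p+1},\quad M=\int w^2,$$
and $K=A+B$, so that $J=K-G$. Finally $h(s):=\int_0^s\sqrt{1+2\tau^2}\,d\tau$.

\section{Non-existence results}

We first recall some standard facts, see \cite{CJ,LWW,CJS} and \cite[Section 2]{JLW}. The map $u\mapsto v=h(u)$ is a bijection from $\X$ onto $H^1$, and $K(u)=\frac12\|\nabla v\|_2^2$. It turns \eqref{P} into the Sobolev subcritical equation
\begin{equation}\label{dual}
-\Delta v=f_\omega(v):=\frac{(|u|^{p-1}-\omega)u}{\sqrt{1+2u^2}}.
\end{equation}
Hence a solution $u$ is bounded and $C^2$, and it is positive if it is non-negative and non-trivial. It satisfies the Pohozaev identity
\begin{equation}\label{poh}
(1-\delta)K+\tfrac\omega2M=G.
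\end{equation}
In particular $d(\omega)=\delta K(U_\omega)$. Each of $u$, $u^+$, $u^-$ satisfies the Nehari identity
\begin{equation}\label{neh}
A+2B+\tfrac\omega2M=(1+q)G.
\end{equation}
Setting $Q:=\delta A+(1+\delta)B-qG$, we deduce that
\begin{equation}\label{Q}
Q(u)=Q(u^+)+Q(u^-)=0.
\end{equation}

\begin{lem}\label{sign}
Let $u\neq0$ solve \eqref{P}. Then $\omega\geq0$, and $\omega>0$ if $(N-2)p\leq N+2$. If $u\geq0$, then $u$ is a translate of $U_\omega$, where $\omega=0$ is possible only if \eqref{H} fails. In particular solutions of constant sign have mass at least $c_*$.
\end{lem}

\begin{proof}
If $(N-2)p\leq N+2$, then $\omega>0$ by \cite[Lemma 2.1]{JLW}. Otherwise $N\geq4$. Write \eqref{dual} as $-\Delta v+Vv=-\omega v$ with $|V|\leq C(|v|^{p-1}+v^2)$. Since $v\in L^2\cap L^\infty$, we have $V\in L^{(N+1)/2}$. For such a potential $-\Delta+V$ has no positive eigenvalue \cite{KT}, so $\omega\geq0$.

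By Lemma \ref{known2} it remains to consider $u\geq0$ and $\omega=0$. This is impossible for $N=4$ by \cite[Lemma 2.3]{JLW}. If $N\geq5$, then $0\leq f_0(v)\leq Cv^{2^*-1}$, so $v=O(|x|^{2-N})$ by \cite{Ve}. Thus $v$ is radially decreasing about some point \cite{GNN}, and $u$ is a translate of $U_0$.
\end{proof}

\begin{lem}\label{GN}
For all $w\in\X\setminus\{0\}$ and $\alpha,\beta>0$,
$$\alpha A+\beta B\geq\alpha^{1-\vartheta}\beta^\vartheta(c_1/M)^\delta G.$$
\end{lem}

\begin{proof}
Choose $s,L>0$ with $s^2=\beta/\alpha$ and $s^2L^NM=c_1$. Then $sw(\cdot/L)\in S(c_1)$, so its energy is non-negative. This reads $A+s^2B\geq s^{2q}L^2G=s^{2\vartheta}(c_1/M)^\delta G$.
\end{proof}

In particular, if $w\neq0$ and $Q(w)\leq0$, then
\begin{equation}\label{cl}
M(w)\geq\cl:=c_1\Big(\frac{\delta^{1-\vartheta}(1+\delta)^\vartheta}{q}\Big)^{1/\delta}.
\end{equation}

\begin{lem}\label{num}
If $N\leq5$, then $\cl>0.61c_1$. If $6\leq N\leq11$ and $q\leq q_N$, then $2\cl>c_1$.
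\end{lem}

\begin{proof}
With $L=\ln(1+\frac N2)$ we have $\ln(c_1/\cl)=\frac1\delta\big(\ln\frac q\delta-(q-\delta)L\big)$. This is a concave function of $q$, maximal at $q=1/L$. The maximum is $\frac1\delta(\delta L-1-\ln(\delta L))$. For $N=1,\dots,5$ it is less than $0.02$, $0.06$, $0.16$, $0.30$, $0.49$ respectively, and $e^{-0.49}>0.61$.

For $N\geq6$ we have $q_N<1/L$, so $q\leq q_N$ gives
$$\ln\frac{c_1}{\cl}\leq\frac N2\ln\frac N{N-2}-\frac2{N-2}\ln\frac{N+2}2.$$
For $N=6,\dots,11$ the right side is less than $0.53$, $0.58$, $0.62$, $0.65$, $0.67$, $0.69$ respectively, hence less than $\ln2$.
\end{proof}

\begin{prop}\label{nodal}
Let $u$ be a sign-changing solution of \eqref{P}.
\begin{itemize}
\item[(1)] If $p\geq3$ or $N\leq5$, then $M(u)\geq c_1$.
\item[(2)] If $N\geq6$ and $p\leq\frac{N+2}{N-2}$, then $M(u)\geq2\cl$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Since $\omega\geq0$, \eqref{neh} gives $A+2B\leq(1+q)G$ for $u^\pm$. By Lemma \ref{GN},
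$$M(u^\pm)\geq c_1\Big(\frac{2^\vartheta}{1+q}\Big)^{1/\delta}=\frac{c_1}2\Big(\frac{2^q}{1+q}\Big)^{N/2}.$$
If $p\geq3$, then $2^q\geq1+q$ and we are done. For every $q$ we have $2^q/(1+q)\geq\frac e2\ln2>0.94$, so $M(u^\pm)>0.42c_1$ when $N\leq5$. By \eqref{Q} and \eqref{cl}, one of $u^\pm$ has mass at least $\cl>0.61c_1$. This proves (1).

(2) Here $\omega>0$, $\vartheta\leq\delta q$ and $q\leq\frac12$. Set
$$\alpha_0=\frac{1+q}q,\quad\alpha_1=\frac1\delta,\quad\alpha_2=\frac2{1+\delta},\quad\gamma=\frac1\delta\Big(1-\frac{(1-\vartheta)\alpha_1+\vartheta\alpha_2}{\alpha_0}\Big).$$
Then $\alpha_2<\alpha_1\leq\alpha_0$, so $\gamma>0$. Also $\gamma\leq1$, because
$$(1-\vartheta)\alpha_1-(1-\delta)\alpha_0=\frac{\vartheta(1-q)+\delta(\delta q-\vartheta)}{\delta q}\geq0.$$
Let $w$ be $u^+$ or $u^-$, and define $\nu$ by $Q(w)=\nu\frac\omega2M(w)$. By \eqref{neh},
\begin{gather*}
(1+\alpha_0\nu)\tfrac\omega2M=\delta(\alpha_0-\alpha_1)A+(1+\delta)(\alpha_0-\alpha_2)B,\\
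\delta(1+\alpha_1\nu)A+(1+\delta)(1+\alpha_2\nu)B=q(1+\alpha_0\nu)G.
\end{gather*}
The first identity gives $1+\alpha_0\nu>0$. Hence, by Bernoulli's inequality, $1+s\alpha_0\nu\geq(1+\alpha_0\nu)^s>0$ for all $s\in[0,1]$. The second identity and Lemma \ref{GN} now give
$$\frac{M(w)}{\cl}\geq\Big(\frac{(1+\alpha_1\nu)^{1-\vartheta}(1+\alpha_2\nu)^\vartheta}{1+\alpha_0\nu}\Big)^{1/\delta}\geq(1+\alpha_0\nu)^{-\gamma}\geq\frac1{1+\gamma\alpha_0\nu}.$$
In other words,
$$M(u^\pm)+\frac{2\gamma\alpha_0}{\omega}\,Q(u^\pm)\geq\cl.$$
Adding the two inequalities and using \eqref{Q}, we obtain (2).
\end{proof}

\section{Construction of the two critical points}

\begin{lem}\label{large}
We have $\mu(\omega)\to\infty$ as $\omega\to\infty$, and $J(U_\omega)<0$ for large $\omega$.
\end{lem}

\begin{proof}
The Gagliardo--Nirenberg inequality for $U_\omega^2$ and \eqref{Q} give
$$\delta K\leq qG\leq CM^{1+q-\frac{2q}{1+\delta}}B^{\frac q{1+\delta}}.$$
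As $q<1+\delta$, a bound on $M$ implies a bound on $K$ and $G$. Since $M\geq\cl$, it then implies a bound on $\omega$ by \eqref{neh}. This proves the first claim.

Next we test the equation of $u=U_\omega$ with $\min\{u,1\}$ and find
$$2A\leq\int_{\{u^{p-1}>\omega\}}u^p\leq(p+1)\omega^{-\frac1{p-1}}G.$$
By \eqref{Q}, $(1+\delta)J=A-(1-\vartheta)G$, which is negative for large $\omega$.
\end{proof}

Fix $c>0$ and let
$$\Phi_c(\omega):=d(\omega)-\tfrac c2\omega,\qquad\mbox{so that}\quad\Phi_c'=\tfrac12(\mu-c).$$
At a critical point $\omega$ of $\Phi_c$ we have $U_\omega\in S(c)$ and $J(U_\omega)=\Phi_c(\omega)$. We define a continuous function $\Omega$ on $\X\setminus\{0\}$ and a curve $\omega\mapsto w_\omega\in S(c)$ by
\begin{align*}
\Omega(w)&=\frac{2\big(G-(1-\delta)K\big)}M,&w_\omega&=U_\omega(\cdot/s),\quad s^N=c/\mu(\omega),&&\mbox{if }N\geq2,\\
\Omega(w)&=\frac{\|w\|_\infty^{2q}}{1+q},&w_\omega&=sU_\omega,\quad s^2=c/\mu(\omega),&&\mbox{if }N=1.
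\end{align*}
The curve is continuous in $\X$. Indeed $U_\omega$ is continuous in $H^1$, and $\nabla(U_\omega^2)$ is weakly continuous in $L^2$ with continuous norm, because $d=\delta K(U_\omega)$ is continuous.

\begin{lem}\label{red}
\
\begin{itemize}
\item[(1)] $\Omega(U_\omega)=\omega$. If $w\in S(c)$ and $\Omega(w)>0$, then $J(w)\geq\Phi_c(\Omega(w))$.
\item[(2)] $J(w_\omega)\leq\Phi_c(\omega)$ for all $\omega>0$. If $\mu(\omega)\geq c$, then $\Omega(w_\omega)\leq\omega$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N\geq2$. The equality $\Omega(w)=\omega$ is \eqref{poh}. By \cite{BL,JT}, applied to \eqref{dual}, the least action $d(\omega)$ is the minimum of $J+\frac\omega2M$ over the non-zero functions satisfying \eqref{poh}. This gives (1). By \eqref{poh} again,
$$J(w_\omega)+\tfrac\omega2c=\big(s^{N-2}-(1-\delta)s^N\big)K(U_\omega)\leq\delta K(U_\omega)=d(\omega).$$
Since $\Omega(U_\omega(\cdot/s))$ is non-decreasing in $s$, (2) follows.

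Let $N=1$ and $g_\omega(\tau):=\tau^2(\omega-\frac{|\tau|^{2q}}{1+q})$. The first integral $(1+2U_\omega^2)(U_\omega')^2=g_\omega(U_\omega)$ gives $U_\omega(0)^{2q}=(1+q)\omega$ and
\begin{equation}\label{oneD}
\begin{aligned}
d(\omega)&=2\int_0^{U_\omega(0)}\sqrt{(1+2\tau^2)g_\omega(\tau)}\,d\tau,\\
\mu(\omega)&=\frac{2U_\omega(0)^2}{\sqrt\omega}\int_0^1\frac{\tau\sqrt{1+2U_\omega(0)^2\tau^2}}{\sqrt{1-\tau^{2q}}}\,d\tau.
\end{aligned}
\end{equation}
If $\Omega(w)=\omega$, then $g_\omega(w)\geq0$ and $\max|w|=U_\omega(0)$. Thus
$$J(w)+\tfrac\omega2c=\frac12\int_\R\big((1+2w^2)w'^2+g_\omega(w)\big)\geq\int_\R\sqrt{(1+2w^2)g_\omega(w)}\,|w'|\geq d(\omega),$$
which is (1). As $p+1>4$, \eqref{neh} shows that $s^2(A+\frac\omega2M)+s^4B-s^{p+1}G$, evaluated at $U_\omega$, is maximal at $s=1$. This gives (2).
\end{proof}

\begin{prop}\label{exist}
We have $c_*<c_1$. A solution $v_c$ as in Theorem \ref{main} exists for all $c>c_*$, and a solution $u_c$ as in Theorem \ref{main} exists whenever $c_*<c<\mu_0$. There is also a positive critical point on $S(c_*)$.
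\end{prop}

\begin{proof}
For $c\geq c_1$ we take for $v_c$ a non-negative global minimizer. Its frequency $\omega_+$ is positive, since $J(v_c)\leq0$ and $J(v_c)+\frac{\omega_+}2c=\delta K(v_c)$. So we may assume $v_c=U_{\omega_+}$.

For $c=c_1$, Lemma \ref{red}(2) gives $\Phi_{c_1}\geq0=\Phi_{c_1}(\omega_+)$. If $c_*\geq c_1$, then $\Phi_{c_1}$ is non-decreasing, so it vanishes on $(0,\omega_+)$. Then $\mu_0=c_1<\infty$ and $K(U_\omega)=d(\omega)/\delta\to0$ as $\omega\to0$, contrary to Lemma \ref{known2}(3). Hence $c_*<c_1$.

For $c\in(c_*,c_1)$ we choose $\omega_0$ with $\mu(\omega_0)<c$. Then $\Phi_c'(\omega_0)<0$, while $\Phi_c'>0$ near infinity by Lemma \ref{large}. So $\Phi_c$ attains its minimum on $[\omega_0,\infty)$ at some $\omega_+>\omega_0$. By Lemma \ref{red}(1), $v_c:=U_{\omega_+}$ minimizes $J$ on the open subset $\{\Omega>\omega_0\}$ of $S(c)$. By Lemma \ref{known1}, $J(v_c)>0$.

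Now let $c_*<c<\mu_0$. Then $\Phi_c$ is strictly increasing near $0$, and $\Phi_c(0^+)\geq0$. Moreover $\Phi_c(\omega_+)\leq0$ if $c\geq c_1$, and $\Phi_c(\omega_+)<\Phi_c(\omega_0)$ if $c<c_1$. In both cases $\Phi_c$ attains its maximum on $(0,\omega_+]$ at some $\omega_-<\omega_+$, and $u_c:=U_{\omega_-}\in S(c)$ satisfies
$$J(u_c)=\Phi_c(\omega_-)>\max\{\Phi_c(0^+),J(v_c)\}\geq0.$$
Fix $\varepsilon\in(0,\omega_-)$ with $\mu(\varepsilon)>c$ and $\Phi_c(\varepsilon)<\Phi_c(\omega_-)$. Let $\Gamma_c$ be the set of continuous paths in $S(c)$ from $w_\varepsilon$ to $v_c$. Since $\Omega(w_\varepsilon)<\omega_-<\Omega(v_c)$, each of them meets $\{\Omega=\omega_-\}$, where $J\geq\Phi_c(\omega_-)$. Along the path $(w_\omega)_{\varepsilon\leq\omega\leq\omega_+}$ we have $J\leq\Phi_c(\omega_-)$. Therefore
$$J(u_c)=\min_{g\in\Gamma_c}\max_{s\in[0,1]}J(g(s))>\max\{J(w_\varepsilon),J(v_c)\}.$$

Finally, by Lemma \ref{large}, either $\mu$ attains its infimum, or $c_*=\mu_0<\infty$ and $U_0\in S(c_*)$.
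\end{proof}

\section{Comparison of the thresholds}

The aim of this section is the following estimate, after which we prove the theorems.

\begin{prop}\label{upper}
If $N\geq6$ and $p\leq\frac{N+2}{N-2}$, then $c_*<2\cl$.
\end{prop}

For $N\leq11$ this follows from Lemma \ref{num} and $c_*<c_1$. We thus assume $N\geq12$ and $q\leq q_N$. For $w\neq0$ let $M_k:=\int|w|^{2k}$ and
$$\mathcal A(w):=\frac{\|\nabla w\|_2^2}{M^{1-\delta}}\Big(\frac M{M_{1+q}}\Big)^{\frac\delta q},\qquad\mathcal B(w):=\frac{\|\nabla(w^2)\|_2^2}{M^{1-\delta}}\Big(\frac M{M_{1+q}}\Big)^{\frac{1+\delta}q}.$$
Both quotients are invariant under $w\mapsto sw(\cdot/L)$. The total exponent of $M$ is non-negative in $\mathcal A$ and positive in $\mathcal B$. By \cite{We,Ta}, $\mathcal A$ attains its minimum on $H^1\setminus\{0\}$ at a positive, radially decreasing function $\varphi\in\X$. It solves $-\Delta\varphi+\varphi=\varphi^p$ if $q<q_N$, and $-\Delta\varphi=\varphi^p$ if $q=q_N$.

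We also have
\begin{equation}\label{BA}
\mathcal B(w)\geq\mathcal A(\varphi)\quad\mbox{for all }w\in\X\setminus\{0\}.
\end{equation}
Indeed, define $T$ by $M_{2+2q}=MT^{1+2q}$. H\"older's inequality gives $M_2\leq MT$ and $M_{1+q}\leq MT^q$. Since $\mathcal A(w^2)\geq\mathcal A(\varphi)$ and $1-\delta-\frac\delta q\leq0$, we get
$$\|\nabla(w^2)\|_2^2\geq\mathcal A(\varphi)M_2^{1-\delta-\frac\delta q}M_{2+2q}^{\frac\delta q}\geq\mathcal A(\varphi)M^{1-\delta}T^{1+\delta},$$
and \eqref{BA} follows.

\begin{lem}\label{wein}
With $y:=\mathcal B(\varphi)/\mathcal A(\varphi)$, we have
$$\ln\frac{c_*}{\cl}\leq\frac\vartheta\delta\Big(1-\ln2+\frac{N-2}{N+2}\ln y\Big).$$
\end{lem}

\begin{proof}
For $\tau\in(0,1]$ let $\mathcal G_\tau:=\mathcal A^{1-\vartheta}\mathcal B^{\vartheta\tau}$. By rearrangement and scaling, $\mathcal G_\tau$ has a minimizing sequence of Schwarz symmetric functions with $M=M_{1+q}=1$. As $\mathcal A$ and $\mathcal B$ are bounded away from zero, $A$ and $B$ are bounded along it. The sequence is then bounded in $H^1\cap L^{2\cdot2^*}$, so a subsequence converges in $L^{p+1}$. By lower semicontinuity its limit $u$ is a minimizer.

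Differentiating $\ln\mathcal G_\tau$ at $u$ in directions of $C_0^\infty$, we get
$$(1-\vartheta)\frac{A'}A+\vartheta\tau\frac{B'}B+a_1\frac{M'}M-a_2\frac{G'}G=0,$$
where $a_1,a_2>0$ depend only on $N,p,\tau$. Replacing $u$ by $su(\cdot/L)$, we can arrange that $(1-\vartheta)/A=\vartheta\tau/B=a_2/G$. Then $u$ solves \eqref{P} with $\omega>0$, so $M(u)\geq c_*$.

By \eqref{Q}, any solution with $(1-\vartheta)B=\vartheta\tau A$ satisfies
\begin{equation}\label{G1}
\mathcal G_1=\frac{2^\vartheta}{1+q}\,\frac{A^{1-\vartheta}B^\vartheta M^\delta}G=C(N,p)\,\frac{\tau^\vartheta M^\delta}{\delta(1-\vartheta)+(1+\delta)\vartheta\tau}.
\end{equation}
This applies to $u$. It also applies, with $\tau=1$, to the minimizer $v=v_{c_1}$, because $0=qJ(v)=\vartheta A-(1-\vartheta)B$.

From $\mathcal G_\tau(u)\leq\mathcal G_\tau(\varphi)$ and $\mathcal A(u)\geq\mathcal A(\varphi)$ we get $\mathcal B(u)\leq\mathcal B(\varphi)$. So $\mathcal B(u)\leq y\mathcal B(v)$ by \eqref{BA}. Together with $\mathcal G_\tau(u)\leq\mathcal G_\tau(v)$, this gives $\mathcal G_1(u)\leq y^{\vartheta(1-\tau)}\mathcal G_1(v)$. We now choose $\tau=\frac{2\delta}{1+\delta}=\frac4{N+2}$. By \eqref{G1} and \eqref{cl},
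$$c_*^\delta\leq M(u)^\delta\leq\cl^\delta(1+\vartheta)2^{-\vartheta}y^{\vartheta(1-\tau)}.$$
The lemma follows since $\ln(1+\vartheta)\leq\vartheta$.
\end{proof}

To bound $y$ we use a reverse H\"older inequality. For $s>0$ let
$$\mathcal R_s(w):=\Big(\frac{M_{2+s}}{M_{1+s}}\Big)^s\frac M{M_{1+s}}.$$

\begin{lem}\label{rev}
We have $\displaystyle\Big(\frac43\Big)^q\mathcal R_q(\varphi)\leq\frac{27}{16}\,\frac{N-1}{N-4}$.
\end{lem}

\begin{proof}
The function $\ell(k)=\ln M_k(\varphi)$ is convex, so
$$\frac{d}{ds}\ln\mathcal R_s(\varphi)=\big[\ell(2+s)-\ell(1+s)-\ell'(1+s)\big]+s\big[\ell'(2+s)-\ell'(1+s)\big]\geq0.$$
It thus suffices to bound $(4/3)^{q_N}\mathcal R_{q_N}(\varphi)$. Choose $\alpha,\beta>0$ so that $U(r)=(\alpha+\beta r^2)^{-(N-2)/2}$ has the same $L^2$ and $L^{2^*}$ norms as $\varphi$. We claim that
\begin{equation}\label{claim}
\int\varphi^{2^*+2}\leq\int U^{2^*+2},\qquad\mbox{that is,}\quad\mathcal R_{q_N}(\varphi)\leq\mathcal R_{q_N}(U).
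\end{equation}
If $q=q_N$, then $\varphi=U$. If $q<q_N$, consider the Pohozaev function
$$\mathcal H(r):=r^N\Big(\frac N{N-2}\varphi'^2+\varphi^{p+1}-\varphi^2\Big)+Nr^{N-1}\varphi\varphi'.$$
The equation of $\varphi$ gives
\begin{gather*}
\mathcal H'=r^N\varphi|\varphi'|\Big[\Big(\frac{N+2}{N-2}-p\Big)\varphi^{p-1}-\frac4{N-2}\Big],\\
\Big(\frac{|\varphi'|}{r\varphi^{N/(N-2)}}\Big)'=\frac{\mathcal H}{r^{N+1}\varphi^{(2N-2)/(N-2)}}.
\end{gather*}
The bracket is decreasing in $r$, and $\mathcal H$ vanishes at $0$ and at infinity. So $\mathcal H\geq0$, which means that $\varphi^{-2/(N-2)}$ is a convex function of $r^2$. Hence $\{r>0:\varphi(r)>U(r)\}$ is an interval. If it is empty, then $\varphi=U$. Otherwise
$$D(s):=|\{\varphi>s\}|-|\{U>s\}|$$
is positive exactly on a bounded interval $(s_1,s_2)$. Choose $\alpha',\beta'$ so that $\chi(s)=s^{2^*}-\alpha's^{2^*-2}-\beta'$ vanishes at $s_1$ and $s_2$. Since $\chi$ is a convex function of $s^{2^*-2}$, we have $\chi D\leq0$ on $(0,\infty)$. By the choice of $U$, $\int_0^\infty sD=\int_0^\infty s^{2^*-1}D=0$. Thus $\int_0^\infty s^{2^*+1}D=\int_0^\infty s\chi D\leq0$, which is \eqref{claim}.

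Let $n=N/2$, so that $q_N=1/(n-1)$. By scaling we may take $\alpha=\beta=1$. Then $M_k(U)=\pi^n\Gamma((N-2)k-n)/\Gamma((N-2)k)$, and
$$\Big(\frac43\Big)^{q_N}\mathcal R_{q_N}(U)=\frac{4(N-1)}{N-4}\,g(n)^{\frac1{n-1}},\qquad g(n):=\frac43\,\frac{\Gamma(3n-2)\Gamma(2n)}{\Gamma(4n-2)\Gamma(n)}.$$
We have $g(2)=\frac25<\frac{27}{64}$, $g(\frac52)=\frac14<(\frac{27}{64})^{3/2}$ and, for $n\geq2$,
$$\frac{g(n+1)}{g(n)}=\frac{27}{64}\cdot\frac{288n^3-144n^2-80n+32}{288n^3-144n^2-18n+9}<\frac{27}{64}.$$
By induction $g(n)\leq(27/64)^{n-1}$, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Write $\vartheta=s\delta q$ with $s\in(0,1]$. Testing the equation of $\varphi$ with $\varphi^3$ gives $\frac34\|\nabla(\varphi^2)\|_2^2\leq M_{2+q}$. Its Nehari and Pohozaev identities give
$$\frac{M_{1+q}}{\|\nabla\varphi\|_2^2}=\frac{\delta(1+q)}q=1+\delta(1-s).$$
Hence $y\leq\frac43(1+\delta(1-s))\mathcal R_q(\varphi)^{1/q}$. By Lemmas \ref{wein} and \ref{rev},
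$$\ln\frac{c_*}{\cl}\leq s\big(E_N+\delta q(1-s)\big),\qquad E_N:=\frac{2(1-\ln2)}{N-2}+\frac{N-2}{N+2}\ln\Big(\frac{27}{16}\,\frac{N-1}{N-4}\Big).$$
We have $\ln\frac{27}{16}<0.524$ and $\ln\frac{N-1}{N-4}\leq\frac3{\sqrt{(N-1)(N-4)}}\leq\frac3{N-3}$. So, for $N\geq12$,
$$E_N\leq0.062+0.524+\frac{10/3-4\cdot0.524}{N+2}<0.68.$$
Since $\delta q<0.68$, we conclude that $\ln(c_*/\cl)\leq0.68\,s(2-s)<\ln2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c^\sharp=c_1$ if $N\leq11$, and $c^\sharp=2\cl$ if $N\geq12$. By Proposition \ref{nodal} and Lemma \ref{num}, sign-changing solutions have mass at least $c^\sharp$. By Propositions \ref{exist} and \ref{upper}, $c^\sharp>c_*$. All other non-trivial solutions have mass at least $c_*$, by Lemma \ref{sign}. Thus there is no critical point on $S(c)$ for $c<c_*$. Proposition \ref{exist} gives $\hat c=c_*$ and the remaining assertions.
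\end{proof}

\begin{proof}[Proof of Theorem \ref{second}, except for the last case of iii)]
Point i) is contained in Proposition \ref{exist}. By Lemmas \ref{sign} and \ref{large}, a non-negative solution with $J\geq0$ is a translate of $U_\omega$, with $\omega$ in a fixed interval $[0,\bar\omega]$. As $\mu_0<\infty$, the masses of these solutions are bounded. This proves ii). If $N=5$ or $p\geq3$, point iii) follows as above, with $c^\sharp=c_1$.
\end{proof}

\section{The threshold in high dimensions}

In this section and in the Appendix we assume $p<3$ and
$$\eta:=\frac\delta{q(1-q)}=\frac8{N(p-1)(3-p)}\leq\eta_0,$$
where $\eta_0$ is a small absolute constant. Then \eqref{H} fails and $d_0:=d(0^+)>0$. The letters $C,\kappa$ denote positive absolute constants, and so do the constants implied by $O(\cdot)$. The following estimate is proved in the Appendix.

\begin{lem}\label{key}
We have $dd''/d'^2=1+O(\eta)$, uniformly on $(0,\infty)$.
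\end{lem}

We also need a lower bound for the energy of $u^\pm$. If $w\in\X$, $\omega>0$ and $G>\frac\omega2M$, then a dilation of $w$ satisfies \eqref{poh}. So Lemma \ref{red}(1) gives
\begin{equation}\label{dil}
d(\omega)\leq\delta K\Big(\frac{(1-\delta)K}{G-\frac\omega2M}\Big)^{\frac{1-\delta}\delta}.
\end{equation}

\begin{lem}\label{sub}
Let $u$ be a sign-changing solution and $w=u^\pm$. If $\delta K(w)<d_0$, then $J(w)\geq d_0$.
\end{lem}

\begin{proof}
We regard $K$, $G$ and $J$ as functionals of $v=h(w)$. The function $f_0$ is increasing and $|f_0(s)|\leq C(p,N)|s|^{2^*-1}$. So these functionals are $C^1$ on $\mathcal D^{1,2}(\R^N)$, and $G$ is convex. Letting $\omega\to0$ in \eqref{dil} and using density, we get
$$G\leq(1-\delta)K\,(\delta K/d_0)^{\frac\delta{1-\delta}}\quad\mbox{on }\mathcal D^{1,2}(\R^N).$$
Hence $J\geq d_0$ on $\{\delta K=d_0\}$. By the Pohozaev identity, $J\geq d_0$ also at every non-zero critical point of $J$ in $\mathcal D^{1,2}$.

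Suppose that $v_0=h(w)$ has $J<d_0$. Since $\omega\geq0$, Kato's inequality gives $-\Delta v_0\leq f_0(v_0)$. Therefore the sequence $v_{j+1}:=(-\Delta)^{-1}f_0(v_j)$ is non-decreasing. By convexity of $G$, for $s\in[0,1]$,
$$J\big(v_j+s(v_{j+1}-v_j)\big)\leq J(v_j)-(s-\tfrac12s^2)\|\nabla(v_{j+1}-v_j)\|_2^2.$$
So $J<d_0$ on the polygonal line through the $v_j$, which thus stays in $\{\delta K<d_0\}$. Consequently $v_j$ converges, weakly and monotonically, to a non-zero critical point with $J\leq J(v_0)<d_0$. This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{second}]
By Lemma \ref{key}, $d''>0$, so $c_*=\mu_0$. The lemma also gives $(d/d')'=O(\eta)$, so that
\begin{equation}\label{dd}
d(\omega)/d'(\omega)=l+O(\eta\omega),\qquad l:=2d_0/\mu_0.
\end{equation}
The frequency $\omega_1$ of $v_{c_1}$ satisfies $d(\omega_1)=\frac12\omega_1c_1=\omega_1d'(\omega_1)$. By \eqref{dd}, $\omega_1=l(1+O(\eta))$ and $d(\omega_1)=ed_0(1+O(\eta))$. Hence
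\begin{equation}\label{e}
c_1=e\mu_0(1+O(\eta)).
\end{equation}

It remains to exclude a sign-changing solution $u$ with $M(u)\leq\mu_0$. Let $\Pi:=G-(1-\delta)K$. By \eqref{poh}, $\Pi(u^+)+\Pi(u^-)\geq0$. We label $u^\pm$ as $w_1,w_2$ so that $\Pi(w_2)\geq0$. Lemma \ref{GN} gives
\begin{equation}\label{GK}
G\leq(M/c_1)^\delta K.
\end{equation}
Thus $M(w_2)\geq(1-\delta)^{1/\delta}c_1\geq(1-C\eta)\mu_0$, and so $M(w_1)\leq C\eta\mu_0\leq e^{-3}c_1$. By \eqref{GK}, $J(w_1)\geq2\delta K(w_1)$. Together with Lemma \ref{sub}, this shows that $J(w_1)\geq d_0$, and
$$\Pi(w_2)\geq-\Pi(w_1)=J(w_1)-\delta K(w_1)\geq d_0/2.$$
On the other hand, \eqref{e} and \eqref{GK} give $\Pi(w_2)\leq C\eta\delta K(w_2)$. Therefore
$$\omega':=\delta K(w_2)/M(w_2)\geq\kappa l/\eta.$$
Applying \eqref{dil} to $w_2$ and $\omega'$, we find $d(\omega')\leq C\delta K(w_2)\leq C\omega'\mu_0$. But \eqref{dd} gives $d'/d\geq(l+\omega/2)^{-1}$, so $d(\omega')\geq d_0(1+\frac{\omega'}{2l})^2$. It follows that $\omega'\leq Cl$, which is impossible if $\eta_0$ is small. We take $\Lambda=8/\eta_0$.
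\end{proof}

\section{Appendix}

Here we prove Lemma \ref{key}. Fix $\omega>0$, and let $u=U_\omega$ and $v=h(u)$. Recall that $u_{rr}(0)<0$, $u_r<0$ for $r>0$, and $u_r/u\to-\sqrt\omega$ as $r\to\infty$. For radial functions a prime denotes the derivative in $x=N\ln r\in\R$. We set
\begin{gather*}
t=\frac{2u^2}{1+2u^2},\qquad\zeta=-\frac u{2u'},\qquad\epsilon=-\zeta',\qquad n=r^Nu^2,\qquad\rho=\frac n\zeta,\\
W=r^Nv_r^2=\frac{N^2n}{4r^2(1-t)\zeta^2},\qquad X=\frac{u^{2q}n}W,\qquad Y=\frac{\omega n}W,\qquad Z=X-Y.
\end{gather*}
Then $\zeta(-\infty)=\infty$ and $\zeta(\infty)=0$. The definitions and \eqref{dual} give
\begin{gather}
\frac{n'}n=1-\frac1\zeta,\qquad\zeta t'=-t(1-t),\qquad\zeta\frac{W'}W=Z-(1-\delta)\zeta,\label{s1}\\
2\epsilon=Z+1+t-2(1-\delta)\zeta,\qquad\zeta Z'=(t+\delta\zeta-2\epsilon)Z-qX.\label{s2}
\end{gather}
Let $P:=Z+1+q-2\zeta=2\epsilon-2\delta\zeta+q-t$ and $\theta:=\vartheta-\delta q\in(0,q)$. From \eqref{s1} and \eqref{s2},
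\begin{equation}\label{WP}
(WP)'=(t-\theta)W-q\omega\rho.
\end{equation}

\begin{lem}\label{A1}
On $\R$ we have $Z\leq2\zeta$, $P\geq0$, $\epsilon>0$ and $qY\leq1+q+Z$.
\end{lem}

\begin{proof}
The function $f_\omega$ is increasing on the half-line of $(0,\infty)$ where it is positive. So $r^{N-1}|v_r|=\int_0^rf_\omega(v)s^{N-1}ds\geq\frac1Nr^Nf_\omega(v(r))$, which is $Z\leq2\zeta$. By \eqref{s1}, $|v_r|/r$ is then non-increasing. The right side of \eqref{WP} equals
$$\rho\Big(\frac{N|v_r|}r\,\frac{t-\theta}{\sqrt{2t}}-q\omega\Big),$$
so it can only change sign from positive to negative. Since $WP\to0$ at $\pm\infty$, we get $P\geq0$. Next, \eqref{s1} and \eqref{s2} give
$$2\zeta(W\epsilon)'/W=(t+\delta\zeta-q)X-(t+\delta\zeta)Y-t(1-t).$$
As $P\geq0$, this is negative wherever $\epsilon\leq0$. So if $\epsilon\leq0$ at one point, then $\zeta$ increases from there on, contrary to $\zeta(\infty)=0$. Finally, $v_r^2+\frac{u^{2+2q}}{1+q}-\omega u^2$ decreases to $0$. Its positivity is the last inequality.
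\end{proof}

In particular $t\leq q+2\epsilon$, and $\epsilon$, $|Z|$, $P$, $qY$ are at most $C$ where $\zeta\leq3$.

\begin{lem}\label{A2}
Let $\mathcal U:=\{\zeta\leq\frac{49}{48}\}\cup\{\zeta\leq3,\ t\leq\frac12\}$. Then $\epsilon\geq\kappa q$ on $\mathcal U\cap\{\zeta\geq\frac45\}$, and $t\leq C(\epsilon+\delta)$ on $\mathcal U$.
\end{lem}

\begin{proof}
For $\zeta\leq3$, \eqref{s1} and \eqref{s2} give
$$2\zeta\epsilon'=2t(\zeta-1)-qX+O(\epsilon+\delta).$$
The function $X/(t\zeta^2)=2r^2u^{2q-2}/N^2$ is increasing. Where $\zeta=\frac32$ we have $X\geq Z\geq1$, because $P\geq0$. So $X\geq\frac49t\zeta^2$ for $\zeta\leq\frac32$. Also $X\geq Z\geq2(1-\delta)\zeta-1-t$ everywhere. These bounds give $X\geq\frac1{12}$ for $\frac34\leq\zeta\leq\frac32$, and $X-2(\zeta-1)\geq\frac1{24}$ on $\mathcal U\cap\{\zeta\geq1\}$.

We pass to the variable $\sigma=-\ln u^2$, for which $\partial_\sigma=\zeta\partial_x$. Using $t\leq q+2\epsilon$, we obtain on the half-line $\mathcal U$
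$$\epsilon_\sigma\leq C(\epsilon+\delta)-\tfrac q{48}\mathbf 1_{\{\zeta\geq3/4\}}-t(1-\zeta)^+.$$
Moreover $-2\leq(\ln\zeta)_\sigma<0$ and $(\ln t)_\sigma\geq-1$. We multiply by $e^{-C\sigma}$, integrate over $[\sigma,\sigma+\frac1{40}]$, and use $\epsilon>0$ at the right end. This gives $\epsilon\geq\kappa q-C\delta$ if $\zeta\geq\frac45$, and $\epsilon\geq\kappa t-C\delta$ if $\zeta\leq\frac45$. Since $\delta\leq\eta_0q$ and $t\leq q+2\epsilon$, both claims follow.
\end{proof}

Define $x_3<x_1$ by $\zeta(x_j)=j$. We write $\langle\cdot\rangle_W$ and $\langle\cdot\rangle_\rho$ for averages over $\R$ with respect to $W\,dx$ and $\rho\,dx$.

\begin{lem}\label{A3}
If $b\in C^1(\R)$ and $b(x_1)=0$, then
$$\langle b^2\rangle_W+\langle|b|\rangle_\rho^2\leq\frac C{q(1-q)}\langle b'^2\rangle_W.$$
\end{lem}

\begin{proof}
By Lemma \ref{A2}, $|1-\zeta|$ and $|1-1/\zeta|$ are at least $\kappa\min\{1,q|x-x_1|\}$. So their integrals over any interval $I$ are at least $\kappa\sqrt q\,|I|-C$. In particular
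\begin{equation}\label{decay}
n(y)\leq Cn(x)e^{-\kappa\sqrt q|y-x|}\quad\mbox{if $x$ lies between $x_1$ and $y$}.
\end{equation}
Let $F(x)=\int_x^\infty W$ for $x>x_1$, and $F(x)=\int_{-\infty}^xW$ for $x<x_1$. By Muckenhoupt's form of Hardy's inequality \cite{Mu},
$$\int Wb^2\leq4\mathcal M\int Wb'^2,\qquad\mathcal M:=\sup_xF(x)\Big|\int_{x_1}^x\frac1W\Big|.$$
If $F\leq LW$ on one side of $x_1$, then $1/W\leq L^2|(1/F)'|$ there, so this side contributes at most $L^2$ to $\mathcal M$.

Let $x>x_1$. Since $\zeta^2W/n$ is decreasing, \eqref{decay} gives $\int_x^\infty\zeta^2W\leq Cq^{-1/2}W(x)$. Also $(\zeta W)'=\frac12W(Z-1-t)\leq W(\zeta^2-\frac14)$. Integrating, we get $F\leq Cq^{-1/2}W$.

For $x\leq x_3$, the inequality $P\geq0$ gives $W'\geq W/3$, so $F\leq3W$. On $[x_3,x_1)$ we use \eqref{WP} in the form $(1-\theta)F=WP+\int_{-\infty}^x((1-t)W+q\omega\rho)$. By \eqref{decay} and $\delta\leq\eta_0\sqrt q$, we find
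\begin{equation}\label{F}
(1-q)F/W\leq P+Cq^{-1/2}(1-t+qY)\leq Cq^{-1/2}.
\end{equation}
These bounds give
\begin{equation}\label{total}
\int_\R W\leq\frac{CW(x_1)}{\sqrt q(1-q)},
\end{equation}
and $\mathcal M\leq C/q$ if $q\leq\frac12$.

If $q>\frac12$, we claim that $\int_{x_3}^{x_1}(P+1-t+qY)\leq C$. Indeed, $P\leq2\epsilon+1-t$ and $\int_{x_3}^{x_1}\epsilon=2$. Next, $1-t\leq C|t'|$ where $t\geq\frac12$, and $1-t\leq C\epsilon$ where $t\leq\frac12$, by Lemma \ref{A2}. Finally, on this interval $0<Z\leq6$ and $\zeta Z'=-(P+\delta\zeta)Z-qY\leq-qY$. The claim follows. By \eqref{F}, the side $x<x_1$ then contributes at most $9+\int_{x_3}^{x_1}F/W\leq C/(1-q)$ to $\mathcal M$. This proves the bound on $\langle b^2\rangle_W$.

For the second term, note that $\rho=n-n'$ and that $n$ is log-concave. Hence the integral of $\rho$ over the half-line starting at $x$ and not containing $x_1$ is at most $\frac{n(x)}{n(x_1)}\int_\R\rho$. It follows that $\langle|b|\rangle_\rho\leq\int|b'|n/n(x_1)$. Now
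$$\Big(\ln\frac{n^2}W\Big)'=1+\delta-\frac{1-t+2\epsilon}\zeta.$$
This is at least $\frac14$ for $x\leq x_3$, because $2\epsilon\leq1+t+2\delta\zeta$. It is at least $1-\frac1\zeta-2\epsilon$ on $[x_3,x_1]$. For $x\geq x_1$ it is at most $\zeta-1+2t+\delta\leq\zeta-1+C(\epsilon+\delta)$. Since $\int_{x_3}^\infty\epsilon=3$, we obtain $\int_\R n^2/W\leq Cq^{-1/2}n(x_1)^2/W(x_1)$. We conclude by the Cauchy--Schwarz inequality and \eqref{total}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\mathcal L=-\Delta-\partial_vf_\omega(v)$. The radial function $\phi=\partial_\omega v\in H^1$ solves $\mathcal L\phi=-u/\sqrt{1+2u^2}$, while $\mathcal Lv_r=-(N-1)r^{-2}v_r$. So $g=\phi/|v_r|$ satisfies
$$(r^{N-1}v_r^2g_r)_r+(N-1)r^{N-3}v_r^2g=r^{N-1}u|u_r|.$$
Write $g=ra/N$, so that $a=-\partial_\omega u/u'$. Testing with $r\psi$, we get
\begin{equation}\label{weak}
\int_\R W\Big(a'\psi'+\frac\delta2(a\psi)'-\frac{\delta(1-\delta)}2a\psi\Big)=-\frac12\int_\R\rho\psi
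\end{equation}
for $\psi=1$ and $\psi=a$. The integrals converge and there are no boundary terms, because $g=O(r^{-1})$ and $g_r=O(r^{-2})$ at the origin, $\phi\in H^1$, and $v_{rr}/v_r$ is bounded at infinity.

Up to the same constant factor, $\mu$, $\partial_\omega\mu$ and $d$ equal $\int\rho$, $\int\rho a$ and $\frac\delta2\int W$. Using \eqref{weak} with $\psi=1$, we deduce that
$$\frac{d''(\omega)}{d'(\omega)}=\langle a\rangle_\rho,\qquad\frac{d'(\omega)}{d(\omega)}=\frac{\int\rho}{\delta\int W}=\langle(1-\delta)a-a'\rangle_W.$$
Write $a=a_1+b$ with $a_1=a(x_1)$, and define $E\geq0$ by $\langle b'^2\rangle_W=q(1-q)E^2$. By Lemma \ref{A3},
$$\frac{d''}{d'}=a_1+O(E),\qquad\frac{d'}d=(1-\delta)a_1+O(E).$$
Taking $\psi=b$ in \eqref{weak} and using Lemma \ref{A3} again, we get
$$q(1-q)E^2\leq C\delta(|a_1|+E)E.$$
Hence $E\leq C\eta|a_1|$ if $\eta_0$ is small. Since $d'/d>0$, it follows that $a_1>0$ and $dd''/d'^2=1+O(\eta)$.
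\end{proof}

\end{document}
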